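\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{fullpage}
\usepackage{amssymb,amsmath,amsthm}

\title{A Short Proof of the Characterization of\\ Visibility Graphs for Pseudo-Polygons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{nc}{Necessary Condition}

\begin{document}
\maketitle

\begin{abstract}
Gibson, Krohn and Wang characterized the visibility graphs of pseudo-polygons by five conditions on an assignment of blockers to invisible pairs. We give a short proof that does not use vertex-edge visibility graphs. Both directions follow from two properties: locally shortest paths exist and are unique, and the vertices hidden behind a blocker form a boundary arc ending at that blocker. Three of the five conditions are already sufficient. The fifth condition needs an exception that is missing from its printed statement, as we show with a ten-vertex polygon.
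\end{abstract}

\section{Introduction}
In the art gallery problem, we wish to cover a simple polygon by the regions visible from a few of its points. Algorithms for such covering problems depend on knowing which patterns of visibility can occur inside a polygon. This question is difficult even when only the vertices are considered.

\medskip\noindent\textbf{Visibility Graphs.} The \textit{visibility graph} of a polygon joins two vertices when the segment between them stays in the polygon. Ghosh \cite{Ghosh97} gave four necessary conditions for a graph with a given boundary cycle to arise in this way, and Streinu \cite{Streinu05} showed that they are not sufficient. The survey \cite{GG13} describes the history of the problem.

\medskip\noindent\textbf{Pseudo-polygons.} O'Rourke and Streinu \cite{OS97} isolated the combinatorial part of the problem by allowing lines to bend. A \textit{pseudo-line} is a simple curve that goes to infinity in both directions. A \textit{pseudo configuration of points} (pcp) in general position consists of $n\ge 3$ points and, for each pair $a,b$ of them, a pseudo-line $L_{a,b}$ through these two points and no third. Any two of the pseudo-lines must meet exactly once, and cross there. The \textit{segment} $ab$ is the part of $L_{a,b}$ from $a$ to $b$. A \textit{pseudo-polygon} $P$ is the closed region bounded by a simple cycle of segments through all the points, and $a$ \textit{sees} $b$ if $ab\subseteq P$.

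O'Rourke and Streinu characterized the \textit{vertex-edge} visibility graphs of pseudo-polygons. Gibson, Krohn and Wang \cite{GKW15} then characterized the ordinary visibility graphs by five conditions. Their proof of necessity uses a structural lemma of \cite{OS97}. Their proof of sufficiency draws a part of a pseudo-line for each visible pair, shows by a long case analysis that no two of these parts meet twice, and then applies the vertex-edge characterization. Ameer, Gibson-Lopez, Krohn and Wang \cite{AGKW22} later gave another characterization, which yields polynomial-time recognition and reconstruction.

\medskip\noindent\textbf{Our Results.} We give a direct proof of the theorem of \cite{GKW15}, stated as Theorem \ref{thm:main} below. We define a \textit{taut system} by two axioms and show that every pseudo-polygon has one. Each of the five conditions then follows in a few lines. Conversely, Conditions 1, 3 and 4 produce a taut system, and every taut system comes from a pseudo-polygon. No result of \cite{GKW15} or \cite{OS97} is used, and there is no case analysis on pairs of pseudo-lines. Beyond elementary plane topology, we quote only the standard description of the triple orientations of a pcp (Theorem \ref{thm:cc}), which involves neither polygons nor visibility.

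One correction to the statement is needed. Condition 5, as printed in \cite{GKW15}, fails for some ordinary polygons (Appendix \ref{app}), so we prove its necessity with the missing exception. Our proof of sufficiency does not use Condition 5, and so it also covers the printed statement.

Several of our ideas have earlier sources. Locally shortest paths, windows and pockets are classical tools for simple polygons \cite{LP84,GHLST87}. The plan of building abstract shortest paths and using them to orient triples is due to Abello and Kumar \cite{AK02} and also underlies \cite{OS97}; see \cite{AKPV14} for a geometric version. Our contribution is the pair of axioms and the short arguments that connect them to polygons, blockers and orientations. We claim no priority for the observation that the list of conditions can be shortened.

\section{Preliminaries}
Let $G=(V,E)$ be a graph with a Hamiltonian cycle $C$, whose direction we call counterclockwise. We ask whether $G$ is the visibility graph of a pseudo-polygon with boundary $C$. Let $[a,b]$ be the \textit{arc} of vertices from $a$ counterclockwise to $b$. A round bracket omits that end. Cutting $C$ at a vertex $v$ and reading counterclockwise gives a linear order $<_v$ on $V\setminus\{v\}$. Every definition and condition stated for $k\in[i,j]$ also applies with the direction of $C$ reversed.

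An \textit{invisible pair} is an ordered pair $(i,j)$ of distinct non-adjacent vertices. A neighbor $k\in[i,j]$ of $i$ is a \textit{candidate blocker} for $(i,j)$ if no edge of $G$ joins $[i,k)$ to $(k,j]$. An \textit{assignment} chooses one candidate blocker $f(i,j)$ for each invisible pair. We say that $k$ \textit{blocks} $(i,j)$ if this pair is invisible and $f(i,j)=k$. For adjacent $i$ and $j$ we put $f(i,j)=j$. This convention merges the two cases in each of Conditions 2 and 3 of \cite{GKW15}.

In a pcp, the pseudo-lines through $v$ cross at $v$ and nowhere else. Their halves, the \textit{rays} at $v$, therefore divide the plane in the same pattern as straight lines through a point. So we may speak of \textit{convex} and \textit{reflex} angles at $v$. The counterclockwise angle from $va$ to $vb$ is convex exactly when $b$ is to the left of $L_{v,a}$, directed from $v$ to $a$.

\medskip\noindent\textbf{Taut Systems.} Suppose that some two-edge paths $u,v,w$ of $G$ are declared to be \textit{bends}, and that the reverse of a bend is a bend. A walk is \textit{taut} if every three consecutive vertices form a bend. In particular, walks with at most one edge are taut. Reverses and subwalks of taut walks are taut. If one taut walk ends with the directed edge that begins another, then \textit{gluing} them along that edge gives a taut walk. The bends form a \textit{taut system} if the following hold.
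\begin{itemize}
\item[(T1)] For all $a,b\in V$ there is exactly one taut walk $\pi(a,b)$ from $a$ to $b$.
\item[(T2)] For adjacent $a$ and $b$, the \textit{shadow} $S(a,b)=\{c : b\in\pi(a,c)\}$ is an arc with $b$ as an end.
\end{itemize}
The case $a=b$ of (T1) shows that taut walks are paths. Also, $a$ and $b$ are adjacent exactly when $\pi(a,b)$ is a single edge. We use the notation $S(a,b)$ for all $a\ne b$, and we say that $v$ is \textit{between} $a$ and $c$ if it is an interior vertex of $\pi(a,c)$.

The taut paths from $v$ form a tree rooted at $v$, in which $S(v,b)$ consists of $b$ and its descendants. The shadows $S(v,w)$ of the neighbors $w$ of $v$ are the \textit{branches} at $v$. They partition $V\setminus\{v\}$ into intervals of $<_v$.

\begin{lemma}\label{lem:basic}
Fix a vertex $v$ of a taut system, and write $<$ for $<_v$.
\begin{itemize}
\item[(a)] If $a$ and $c$ lie in the branches $S(v,u)$ and $S(v,w)$, then $v$ is between $a$ and $c$ if and only if $u,v,w$ is a bend.
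\item[(b)] For every $a\neq v$, the shadow $S(a,v)$ is an arc with $v$ as an end.
\item[(c)] If $a'\le a<c\le c'$ and $v$ is between $a$ and $c$, then $v$ is between $a'$ and $c'$.
\item[(d)] If $a<b<c$ and $v$ is between $a$ and $b$, then $v$ is not between $b$ and $c$.
\end{itemize}
\end{lemma}
\begin{proof}
The walk $\pi(a,v)$ followed by $\pi(v,c)$ is taut exactly when $u,v,w$ is a bend, which proves (a). Hence $S(a,v)=S(u,v)$, and (T2) gives (b). By (b), for each $x\neq v$ the vertices $y$ such that $v$ is between $x$ and $y$ form an initial or a final interval of $<$ that omits $x$. Taking $x=a$ and then $x=c'$ gives (c). Taking $x=b$ gives (d).
\end{proof}

Our key lemma is the only fact about visibility that we need. A \textit{bend of a pseudo-polygon} $P$ is a path $u,v,w$ in its visibility graph whose angle at $v$, measured inside $P$, is reflex.

\begin{lemma}\label{lem:key}
The bends of a pseudo-polygon $P$ form a taut system.
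\end{lemma}
\begin{proof}
We first describe the region visible from a vertex $v$. Consider the sectors between consecutive rays at $v$ that make up the interior angle of $P$. An open sector contains no vertex, and a boundary edge that enters it meets each of its two rays at most once. Such edges therefore run across the sector from one ray to the other, without crossing each other. There is at least one, since $P$ is bounded, and the one nearest to $v$ cuts off a triangle contained in $P$. Let $F_v$ be the union of these triangles.

Each ray of these sectors carries sides $vx\subseteq vy$ of two triangles, except that on the first and the last ray $vx$ is a boundary edge instead. No vertex lies on the ray strictly between $v$ and $x$. If $x=y$, the ray leaves $P$ there. If $x\ne y$, then $x$ is a vertex, because an edge crossing the ray before $y$ would enter the triangle with side $vy$. The ray contains no further vertex, so it runs through the interior of $P$ from $x$ to $y$ and leaves $P$ at $y$, in the interior of an edge. In this case we call $xy$ the \textit{window} of $(v,x)$. It cuts $P$ in two, and the closed part not containing $v$ is the \textit{pocket} of $(v,x)$.

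Thus $F_v$ contains each ray up to its first exit from $P$, and it is bounded by windows and pieces of the boundary of $P$. So $P$ consists of $F_v$ and pairwise disjoint pockets, each meeting $F_v$ only in its window. For a vertex $w$ seen by $v$, let $H(v,w)$ be the set of vertices in the pocket of $(v,w)$, or $\{w\}$ if there is no window. We have shown that
\begin{equation}\label{eq:part}
\text{the sets $H(v,w)$ partition $V\setminus\{v\}$, and $H(v,w)$ is an arc with $w$ as an end.}
\end{equation}
Next we claim that whenever $u$ sees $v$, there is a disjoint union
\begin{equation}\label{eq:rec}
H(u,v)=\{v\}\ \cup \bigcup_{w\,:\ u,v,w\text{ is a bend}} H(v,w).
\end{equation}
If $(u,v)$ has no window, then the ray at $v$ opposite to $vu$ starts outside $P$. There is then no bend $u,v,w$, and both sides are $\{v\}$. Otherwise the window $W$ of $(u,v)$ lies on that ray and is contained in $F_v$. Let $v$ see $w$, and let $X$ be the segment $vw$ without $v$, together with the pocket of $(v,w)$ if there is one. The set $X$ is connected and contains $H(v,w)$. It misses $W$, because it meets $F_v$ only on the ray through $w$. So $X$ is either contained in the pocket of $(u,v)$ or disjoint from it. It is contained in the pocket exactly when $W$ separates $vu$ from $vw$ in the interior angle at $v$, that is, when $u,v,w$ is a bend. Together with (\ref{eq:part}), this proves (\ref{eq:rec}).

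By (\ref{eq:rec}) and induction on $|H(u,v)|$, every taut walk beginning with $u,v$ ends in $H(u,v)$, and each vertex of $H(u,v)$ is the end of exactly one such walk. Now (\ref{eq:part}) gives (T1). It also gives (T2), since $S(u,v)=H(u,v)$.
\end{proof}

\section{Necessary Conditions}\label{sec:nc}
In this section we state the five necessary conditions (NCs) of \cite{GKW15} and derive them from Lemma \ref{lem:key}. Let $G$ be the visibility graph of a pseudo-polygon, and let $f(i,j)$ be the second vertex of $\pi(i,j)$. For an invisible pair, this is the vertex whose window hides $j$ from $i$, called the \textit{designated blocker} in \cite{GKW15}.

Suppose that $k\in[i,j]$ blocks $(i,j)$. By Lemma \ref{lem:basic}(c), $k$ is between every $s\in[i,k)$ and every $t\in(k,j]$. Hence $s$ and $t$ are not adjacent, so $k$ is a candidate blocker, and
\begin{equation}\label{eq:all}
f(s,k)\text{ blocks }(s,t)\quad\text{and}\quad f(t,k)\text{ blocks }(t,s)\qquad\text{for all }s\in[i,k),\ t\in(k,j].
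\end{equation}
Most parts of the first three conditions are special cases of (\ref{eq:all}).

\begin{nc}
If $k\in[i,j]$ blocks $(i,j)$, then (a) $k$ blocks $(i,t)$ for all $t\in(k,j]$, and (b) $i$ does not block $(k,j)$.
\end{nc}
\begin{proof}
Part (a) is (\ref{eq:all}) with $s=i$. Part (b) holds because $\pi(i,j)$ does not return to $i$.
\end{proof}

\begin{nc}
If $k\in[i,j]$ blocks $(i,j)$, then $f(s,k)$ blocks $(s,j)$ for all $s\in[i,k)$.
\end{nc}
\begin{proof}
This is (\ref{eq:all}) with $t=j$.
\end{proof}

\begin{nc}
Suppose that $k\in[i,j]$ blocks $(i,j)$, and let $q=f(j,k)$. Then (a) $q$ blocks $(j,s)$ for all $s\in[i,k)$; (b) if $i$ blocks $(k,t)$, then $q$ blocks $(j,t)$; and (c) if $q\ne k$, then $k$ blocks $(i,q)$.
\end{nc}
\begin{proof}
Part (a) is (\ref{eq:all}) with $t=j$. The path $\pi(j,i)$ begins with $j,q$ and ends with $k,i$, which gives (c). Gluing it to $\pi(k,t)$, which begins with $k,i$, gives (b).
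\end{proof}

Two invisible pairs with a common candidate blocker $k$ are \textit{separable} with respect to $k$ if their vertex sets can be written as $\{s,t\}$ and $\{j,i\}$ with $s<_k t\le_k j<_k i$.

\begin{nc}
If two invisible pairs are separable with respect to $k$, then $k$ does not block both.
\end{nc}
\begin{proof}
Otherwise $k$ is between $s$ and $j$ by Lemma \ref{lem:basic}(c), and also between $j$ and $i$. This contradicts Lemma \ref{lem:basic}(d).
\end{proof}

For the last condition, let $i,j,s,t$ be four vertices in counterclockwise order. They are \textit{$\{i,t\}$-pinched} if, for some $m\in[t,i]$, $i$ blocks $(j,m)$ and $t$ blocks $(s,m)$. They are \textit{$\{j,s\}$-pinched} if, for some $m'\in[j,s]$, $j$ blocks $(i,m')$ and $s$ blocks $(t,m')$. They form a \textit{zigzag} if $j$ blocks $(i,s)$ and $t$ blocks $(s,i)$, or if $s$ blocks $(t,j)$ and $i$ blocks $(j,t)$. Zigzags are the exception missing from \cite{GKW15}.

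\begin{nc}
Unless they form a zigzag, $i,j,s,t$ are not both $\{i,t\}$-pinched and $\{j,s\}$-pinched.
\end{nc}
\begin{proof}
Suppose they are pinched in both ways. Gluing $\pi(m,j)$ to $\pi(i,m')$ shows that $\pi(m,m')$ steps from $i$ to $j$. Likewise, it steps from $t$ to $s$. So it contains a subpath $i,j,\ldots,t,s$ or $t,s,\ldots,i,j$, and either one gives a zigzag.
\end{proof}

\section{Proving the Conditions are Sufficient}
We first turn an assignment into a taut system. We then use the taut system to orient all triples, and show that a pcp with these orientations carries the required pseudo-polygon.

\begin{lemma}\label{lem:taut}
Let $f$ be an assignment satisfying NCs 1, 3 and 4. Call a path $u,v,w$ of $G$ a bend if $v$ blocks $(u,w)$. These bends form a taut system.
\end{lemma}
\begin{proof}
The reverse of a bend is a bend by NC 3(a).

\textit{Uniqueness.} We claim that in a taut walk $v_0,\ldots,v_m$ with $m\ge2$, the vertex $v_1$ blocks $(v_0,v_m)$. For $m=2$ this is the definition. For $m>2$, we know that $v_1$ blocks $(v_2,v_0)$ and, by induction, that $v_2$ blocks $(v_1,v_m)$. So $v_m\ne v_0$ by NC 1(b), and NC 3(b) gives the claim. It follows that a taut walk ending at $j$ repeats no vertex and steps from each $x\ne j$ to $f(x,j)$. It is therefore determined by its ends.

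\textit{Existence.} We first show that iterating $x\mapsto f(x,j)$ always leads to $j$. Write $<$ for $<_j$. For a step from $i$ to $k\neq j$, the definition of a candidate blocker says that no edge joins $[i,k)$ to a vertex greater than $k$ if $i<k$, and that no edge joins $(k,i]$ to a vertex less than $k$ if $k<i$. Suppose the iteration has a cycle avoiding $j$. Let $b$ be its greatest vertex, and let $a=f(b,j)$. On the way from $a$ back to $b$, some step from $i$ to $k$ has $i\le a<k\le b$. For this step, the edge $ab$ forces $k=b$. For the step from $b$ to $a$, the edge $ib$ then forces $i=a$. So $b$ blocks $(a,j)$ and $a$ blocks $(b,j)$, contrary to NC 1(b).

We now find a taut walk from $i$ to $j$ by induction on the number of steps in this iteration. Zero steps and one step are trivial. Otherwise some $k$ blocks $(i,j)$, and by induction there is a taut path $k,w,\ldots,j$, possibly with $w=j$. Its reverse steps from each $x\neq k$ to $f(x,k)$. By NC 3(c), the property that $k$ blocks $(i,x)$ passes along this reverse path from $x=j$ to $x=w$. So $i,k,w$ is a bend, and $i,k,w,\ldots,j$ is taut. This proves (T1).

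\textit{Shadows.} For adjacent $i$ and $k$ we now have $S(i,k)=\{j: f(i,j)=k\}$. By NC 1(a), this is an arc containing $k$. If $k$ is not an end, the arc contains the predecessor $k^-$ and the successor $k^+$ of $k$ on $C$. Then $k$ blocks $(i,k^+)$ and, reversing a bend, also $(k^-,i)$. These pairs are separable, contrary to NC 4. This proves (T2).
\end{proof}

\noindent\textbf{Orienting the Triples.} An \textit{orientation} of $V$ declares one of the two cyclic orders of each triple to be \textit{positive}. For each $v$ it defines a tournament $T_v$ on $V\setminus\{v\}$, in which $a\to b$ when $(v,a,b)$ is positive. We use the standard representation theorem for uniform acyclic oriented matroids of rank three. Conditions (K1) and (K2) are Knuth's interiority and transitivity axioms for CC systems \cite{Knuth92}. The realization by a pcp is due to Goodman and Pollack \cite{GP84}; see also \cite[Chapter 6]{BLSWZ99}. The last sentence of the theorem is the existence of a convex hull edge \cite{Knuth92}.

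\begin{theorem}[\cite{GP84,Knuth92}]\label{thm:cc}
Suppose that an orientation of a finite set $V$, with $|V|\geq 3$, satisfies the following for every $v$ and every directed triangle $a\to b\to c\to a$ of $T_v$:
\begin{itemize}
\item[(K1)] $(a,b,c)$ is positive;
\item[(K2)] no vertex $s$ of $T_v$ has $s\to a$, $s\to b$ and $s\to c$.
\end{itemize}
Then there is a pcp in general position on $V$ in which $(a,b,c)$ is positive exactly when $c$ is to the left of $L_{a,b}$, directed from $a$ to $b$. One of its pseudo-lines has all the remaining points on the same side.
\end{theorem}

Given a taut system, call three vertices \textit{aligned} if they lie on a common taut path. Orient each triple as it appears on $C$, except that aligned triples receive the opposite orientation.

\begin{lemma}\label{lem:cc}
This orientation satisfies (K1) and (K2).
\end{lemma}
\begin{proof}
Fix $v$ and write $<$ for $<_v$. A pair $a<b$ has $a\to b$ unless $v,a,b$ are aligned, in which case we call the pair \textit{reversed}. Two vertices in the same branch are reversed exactly when one is a descendant of the other. Two vertices in different branches are reversed exactly when $v$ is between them. Since branches are intervals, Lemma \ref{lem:basic}(a) shows that all arrows between two given branches point the same way.

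Let $a<b<c$ span a directed triangle. By the last remark, they lie in one branch or in three. Moreover, either $ac$ is their only reversed pair, or it is their only unreversed pair. Suppose they lie in one branch. In the first case $S(v,a)$ or $S(v,c)$ contains $a$ and $c$ but not $b$. In the second case $b$ is an ancestor of both $a$ and $c$, so it is not an end of $S(v,b)$. Both contradict Lemma \ref{lem:basic}(b). So there are three branches, and Lemma \ref{lem:basic}(d) excludes the second case. Thus $a\to b\to c\to a$, and
\begin{equation}\label{eq:tri}
\text{$v$ is between $a$ and $c$, but neither between $a$ and $b$ nor between $b$ and $c$.}
\end{equation}

A taut path through $a,b,c$ would contain $v$, with $a$ and $c$ on opposite sides of it. Then $v$ would be between $b$ and one of them. So $a,b,c$ are not aligned, and (K1) holds.

Suppose that $s$ violates (K2). The branch of each of $a,b,c$ receives arrows from another of these vertices, so $s$ lies in a fourth branch. If $s<a$, then $v$ is between $s$ and $c$ by Lemma \ref{lem:basic}(c), giving $c\to s$, a contradiction. Otherwise let $x$ be the greatest of $a,b,c$ that is less than $s$. Since $s\to x$, the vertex $v$ is between $x$ and $s$. This contradicts (\ref{eq:tri}), by Lemma \ref{lem:basic}(c) if $x\in\{a,b\}$ and by Lemma \ref{lem:basic}(d) if $x=c$.
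\end{proof}

\begin{lemma}\label{lem:real}
If $G$ has a taut system, then $G$ is the visibility graph of a pseudo-polygon with boundary $C$.
\end{lemma}
\begin{proof}
Take the pcp given by Lemma \ref{lem:cc} and Theorem \ref{thm:cc}, and draw each edge of $G$ as a segment.

\textit{No edge crosses $C$.} Segments with a common end meet only there. Suppose that an edge $ab$ of $G$ crosses an edge $cd$ of $C$. Then $(a,b,c)$ and $(a,b,d)$ have opposite orientations in the pcp but the same orientation on $C$. So exactly one of $c,d$, say $c$, is aligned with $a,b$. In the same way, some $x\in\{a,b\}$ is aligned with $c,d$. As $ab$ is an edge, we may name its ends so that $\pi(a,c)$ begins with $a,b$. This path ends with $\pi(x,c)$. As $cd$ is an edge, either $d$ lies on $\pi(x,c)$, or $\pi(x,c)$ followed by $d$ is taut. In the latter case $\pi(a,c)$ followed by $d$ is also taut. In both cases $a,b,d$ are aligned, a contradiction. Hence $C$ bounds a pseudo-polygon $P$, and the other edges of $G$ meet $C$ only at their ends.

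\textit{All other edges leave $C$ on its left.} Fix $v$ and write $<$ for $<_v$. For neighbors $u<w$ of $v$, the definition of the orientation says that
\begin{equation}\label{eq:angle}
\text{the counterclockwise angle from $vu$ to $vw$ is reflex if and only if $u,v,w$ is a bend.}
\end{equation}
Let $a<b<c$ be neighbors of $v$. If $va,vb,vc$ were in clockwise order, then at least two of the counterclockwise angles from $va$ to $vb$, from $vb$ to $vc$, and from $vc$ to $va$ would be reflex. But the first two are not both reflex by Lemma \ref{lem:basic}(d), and if one of them is, then the third is convex by Lemma \ref{lem:basic}(c). So the edges at $v$ appear counterclockwise in the order $<$, from the outgoing edge of $C$ to the incoming one, as claimed.

\textit{The left side is the inside.} If $u<w$ are consecutive neighbors of $v$, then their branches are joined by an edge of $C$. As $v$ is not between the ends of that edge, $u,v,w$ is not a bend by Lemma \ref{lem:basic}(a). So every angle between successive edges at $v$ is convex, except perhaps the one on the right of $C$. Now choose $v$ on a pseudo-line that has all the remaining points on one side. The open half-plane on the other side meets no segment. It therefore lies outside $P$ and within one of these angles, which cannot be convex. So the right side of $C$ is the outside.

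\textit{There are no other visible pairs.} We have shown that every edge of $G$ lies in $P$. By (\ref{eq:angle}), every bend of our system is a bend of $P$. So each $\pi(a,b)$ is also a taut walk of $P$. If $a$ sees $b$, then by Lemma \ref{lem:key} the only taut walk of $P$ from $a$ to $b$ is the segment $ab$. Hence $\pi(a,b)$ is a single edge, and $a$ and $b$ are adjacent in $G$.
\end{proof}

Section \ref{sec:nc} proves the ``only if'' part of the following theorem, and Lemmas \ref{lem:taut} and \ref{lem:real} prove the rest.

\begin{theorem}\label{thm:main}
Let $G$ be a graph with a Hamiltonian cycle $C$. There is a pseudo-polygon with boundary $C$ and visibility graph $G$ if and only if some assignment of candidate blockers satisfies Necessary Conditions 1--5. Moreover, Conditions 1, 3 and 4 alone are sufficient.
\end{theorem}

\appendix
\section{The Exception in Necessary Condition 5}\label{app}
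The argument for Condition 5 in \cite{GKW15} is that two pinches force $L_{i,j}$ and $L_{s,t}$ to cross twice. This fails for a zigzag, and without the exception the ``only if'' part of Theorem \ref{thm:main} would be false. Consider the straight-line polygon $p_0,\ldots,p_9$ with
\[
p_0=(-3,-3),\quad p_1=(-2,-1),\quad p_2=(-1,0),\quad p_3=(4,-4),\quad p_4=(4,-2),\quad p_{h+5}=-p_h .
\]
No three vertices are collinear. A small perturbation removes parallel lines without changing the visibility graph, so this graph belongs to a pseudo-polygon.

The pair $(p_2,p_0)$ is invisible. The visible pairs $p_2p_9$ and $p_8p_0$ rule out every candidate in $[p_2,p_0]$, so $p_1$ must block it. The vertex $p_6$ sees exactly $p_3,p_4,p_5$ and $p_7$. So only $p_3$ and $p_7$ can be candidates for $(p_6,p_0)$, and the visible pair $p_2p_4$ rules out $p_3$. Thus $p_7$ must block $(p_6,p_0)$. By central symmetry, $p_6$ must block $(p_7,p_5)$ and $p_2$ must block $(p_1,p_5)$. Under every assignment, therefore, $p_1,p_2,p_6,p_7$ are both $\{p_1,p_7\}$-pinched and $\{p_2,p_6\}$-pinched.

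\end{document}
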